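\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{req}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\Tb}{\overline{\Theta}}
\newcommand{\dr}{\partial}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the Freidlin-G\"artner formula for a population
structured in space and in phenotype}
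\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Boutillon's formula for the spreading speed in a
periodic Fisher-KPP equation with nonlocal competition between phenotypes.
The original proof reduces the problem to a local equation and then invokes
Weinberger's spreading theorem. We need neither the reduction nor any earlier
spreading result.

We first show that a population spreading too slowly would produce a positive
ancient solution of the linearised equation which stays above~$1$ along a slow
ray. We then rule out such a solution with the classical Harnack inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

This note is about the speed at which a population structured in space and in
phenotype invades a periodic environment. In its simplest form, the model is
\begin{equation}\label{eq:intro}
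  \dr_tu=a\,\dr_{xx}u+m\Delta_\theta u+u\,\big(r(x,\theta)-\rho(t,x)\big),
  \qquad \rho(t,x):=\int_\Theta u(t,x,\sigma)\de\sigma .
\end{equation}
The position $x$ ranges over $\R$, the phenotype $\theta$ ranges over a bounded
domain $\Theta$ with Neumann conditions, and the fitness $r$ is periodic in~$x$.
Boutillon~\cite{Bou24} proved that the speed of invasion is
\begin{equation}\label{eq:fg_intro}
  \inf_{\lambda>0}\frac{k^\lambda}{\lambda},
\end{equation}
where the $k^\lambda$ are periodic principal eigenvalues of the linearised
problem. The qualitative study of the speed in~\cite{Bou24} is built on this
formula, and our goal is to give it a short proof. Exponential supersolutions
show at once that the speed is at most~\eqref{eq:fg_intro}, so the whole
difficulty lies in the lower bound.

\paragraph{Local competition.}
When $\rho$ is replaced by $u$, the equation has a comparison principle, and
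formula~\eqref{eq:fg_intro} goes back to G\"artner and Freidlin~\cite{GF79}, who
used large deviations. The lower bound has since been obtained through monotone
recursions~\cite{Wei02}, compactly supported subsolutions~\cite{BHN08} and
Hamilton-Jacobi limits~\cite{BN12}. Rossi~\cite{Ros17,Ros26} gave a geometric
proof. He translates the solution around the first point where a level set meets
a slowly expanding region, and compares the limit with a pulsating travelling
wave. To reach~\eqref{eq:fg_intro} in this way, one also needs the existence of
these waves~\cite{BH02} and the value of their minimal speed~\cite{BHN05}.

\paragraph{Nonlocal competition.}
Equation~\eqref{eq:intro} has no comparison principle, and the proof
in~\cite{Bou24} has two stages. In the first one, a Harnack inequality without
time delay, adapted from~\cite{ABR17}, is used to place under $u$ the solution of
a local equation with fitness $r-\eps$. In the second one, the local theory
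of~\cite{Wei02} is applied to that equation, and $\eps$ is sent to~$0$.
Girardin~\cite{Gir23} treats non-cooperative periodic systems by a similar scheme.

\paragraph{Linear equations.}
Positive solutions of periodic linear equations are very rigid. Following
Agmon~\cite{Agm84} and Kor\'anyi and Taylor~\cite{KT85}, Pinchover~\cite{Pin88}
determined the minimal positive solutions, defined for all negative times, of
periodic parabolic equations in the whole space: they are exponentials multiplied
by periodic functions. In a related spirit, Hamel~\cite{Ham08} bounded from below
the speed of pulsating travelling waves, by normalising their tail along a
sequence that extremises a ratio.

\paragraph{Problematic and layout.}
We show that a weak form of this rigidity replaces both stages of the proof
in~\cite{Bou24}. As in~\cite{Ros17}, we look at the points where $u$ is smallest
in an expanding region, but we also divide $u$ by its value there. The
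competition term then disappears in the limit, whether it is local or not. What
remains is a statement about the linearised equation,
Proposition~\ref{ppn:ancient}, which we prove by extremising a ratio as
in~\cite{Ham08}. These ideas come from the works above; to our knowledge, their
combination into a proof of~\eqref{eq:fg_intro} is new.

The proof involves no auxiliary nonlinear equation, no construction of a
subsolution and no travelling wave. It does not use the convexity, or even the
continuity, of $\lambda\mapsto k^\lambda$. Besides the existence of $u$ and
$k^\lambda$, it relies only on three textbook facts: the maximum principle,
$L^p$ estimates and the usual Harnack inequality.

Section~\ref{s:main} contains the statements. Proposition~\ref{ppn:ancient} is
proved in Section~\ref{s:ancient}, and the formula in Section~\ref{s:fg}.
Section~\ref{s:other} contains two complements.

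\section{Main results}\label{s:main}

We keep the assumptions of~\cite{Bou24}. The set $\Theta\subset\R^P$ is open,
bounded and connected, with $\mcc^2$ boundary and outward normal~$\nu$. For some
$\alpha\in(0,1)$, the functions $a,\mu\in\mcc^{1,\alpha}(\R\times\Tb)$ and
$r\in\mcc^{0,\alpha}(\R\times\Tb)$ are $1$-periodic in~$x$, and $a,\mu\geq\eta$
for some constant $\eta>0$. We set
\[
  \mct\phi:=\dr_x(a\,\dr_x\phi)+\nabla_\theta\cdot(\mu\nabla_\theta\phi)+r\phi
\]
and, with $\rho$ as in~\eqref{eq:intro}, we study
\begin{equation}\label{eq:main}
  \left\{
  \begin{aligned}
    \dr_tu&=\mct u-\rho u, & t>0,\ (x,\theta)&\in\R\times\Theta,\\
    \nu\cdot\nabla_\theta u&=0, & t>0,\ (x,\theta)&\in\R\times\dr\Theta,\\
    u(0,x,\theta)&=u_0(x,\theta), & (x,\theta)&\in\R\times\Theta.
  \end{aligned}
  \right.
\end{equation}
The datum $u_0\in\mcc^0(\R\times\Tb)$ is bounded, nonnegative, not identically
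zero, and vanishes for all large enough~$x$.

All solutions and subsolutions below belong to
$W^{1,2}_{p,loc}(I\times\R\times\Tb)$ for every finite $p$, where $I$ is an open
time interval, and satisfy the Neumann condition on $\dr\Theta$. As
in~\cite{Bou24}, it is part of the setting that~\eqref{eq:main} has a unique
solution $u$, which is continuous up to $t=0$, bounded, and positive for $t>0$;
see~\cite[Theorem~2.1 and Section~2.5]{BR24}. The proof of the global bound is
written there for constant $a$ and $\mu$, so we include one for the general case
in Subsection~\ref{ss:bound}.

\subsection{The Freidlin-G\"artner formula}

For $\lambda\in\R$, let
$\mcl^\lambda\phi:=e^{\lambda x}\mct(e^{-\lambda x}\phi)$. By the Krein-Rutman
theorem~\cite{KR48}, there is exactly one real number $k^\lambda$ for which the
problem
\[
  \mcl^\lambda\varphi^\lambda=k^\lambda\varphi^\lambda
  \quad\text{in }\R\times\Theta,\qquad
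  \nu\cdot\nabla_\theta\varphi^\lambda=0\quad\text{on }\R\times\dr\Theta
\]
has a solution $\varphi^\lambda$ which is positive on $\R\times\Tb$ and
$1$-periodic in~$x$.

\begin{thm}[Freidlin-G\"artner formula]\label{thm:fg}
  Let $u$ be the solution of~\eqref{eq:main}.
  \begin{enumerate}[label=$(\roman*)$]
  \item If $k^0<0$, then $\|u(t,\cdot,\cdot)\|_\infty\to0$ as $t\to+\infty$.
  \item If $k^0>0$, then $c_{FG}:=\inf_{\lambda>0}k^\lambda/\lambda$ is positive,
  and
  \begin{align}
    \lim_{t\to+\infty}\ \sup_{x\geq ct,\ \theta\in\Tb}u(t,x,\theta)&=0
      &&\text{for all }c>c_{FG},\label{eq:upper}\\
    \inf_{t\geq1}\ \min_{0\leq x\leq ct,\ \theta\in\Tb}u(t,x,\theta)&>0
      &&\text{for all }c\in(0,c_{FG}).\label{eq:lower}
  \end{align}
  \end{enumerate}
\end{thm}

\begin{req}
  This contains~\cite[Theorem~2.3]{Bou24}. Indeed, integrating in $\theta$ gives
  $\|\rho(t,\cdot)\|_\infty\to0$ in case~$(i)$. In case~$(ii)$, it gives
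  $\rho(t,ct)\to0$ for $c>c_{FG}$ and $\liminf_{t\to+\infty}\rho(t,ct)>0$ for
  $0<c<c_{FG}$, which is the definition of the spreading speed used there.
  The statement in~\cite{Bou24} also has a period $L>0$ and a factor $m>0$ in
  front of~$\mu$. In the variable $x/L$, that model is~\eqref{eq:main} with
  coefficients $a/L^2$, $m\mu$ and~$r$. This change turns $\lambda$ into
  $L\lambda$, so it divides both the spreading speed and the
  infimum~\eqref{eq:fg_intro} by~$L$. Hence no generality is lost.
\end{req}

\subsection{Ancient solutions of the linearised equation}

\begin{dfi}
  Let $Q:=(-\infty,0)\times\R\times\Tb$. An \emph{ancient solution} is a solution
  of $\dr_tv=\mct v$ in~$Q$. No growth condition is imposed.
\end{dfi}

The lower bound~\eqref{eq:lower} will follow from the next proposition.

\begin{ppn}\label{ppn:ancient}
  Let $v$ be a positive ancient solution, $T>0$ and $j\in\Z$. There exists
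  $\lambda\in\R$ such that
  \[
    v(t-T,x-j,\theta)\leq e^{\lambda j-k^\lambda T}\,v(t,x,\theta)
    \qquad\text{for all }(t,x,\theta)\in Q.
  \]
\end{ppn}

For instance, if $a=1$ and $r>0$ is constant, then $k^\lambda=\lambda^2+r$ and
the factor is at most $e^{j^2/(4T)-rT}$. This is smaller than $1$ exactly when
$|j|/T$ is below the Fisher-KPP speed~$2\sqrt r$.

\section{Ancient solutions (Proposition~\ref{ppn:ancient})}\label{s:ancient}

\subsection{Classical tools}

Consider the linear equation
\begin{equation}\label{eq:lin}
  \dr_tv=\mct v-b(t,x,\theta)\,v,\qquad \|b\|_\infty\leq B.
\end{equation}
It is satisfied by ancient solutions, with $b=0$, and by $u$, with $b=\rho$. We
use the following standard facts.

\begin{itemize}
\item[(M)] \emph{Maximum principle.} Let $\lambda\in\R$, and let $w$ be
  continuous and bounded from above on $[t_1,t_2]\times\R\times\Tb$. If
  $\dr_tw\leq\mcl^\lambda w$ for $t\in(t_1,t_2)$ and $w\leq0$ at time $t_1$,
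  then $w\leq0$.
\item[(E)] \emph{Parabolic estimates.} A locally bounded family of solutions of
  equations~\eqref{eq:lin}, with the same $B$, is bounded in $W^{1,2}_{p,loc}$ up
  to $\dr\Theta$, for every finite~$p$.
\item[(H)] \emph{Harnack inequality.} For each $R\geq1$ there is a constant $C$,
  depending only on $R$, $B$, $\mct$ and $\Theta$, with the following property.
  If $v\geq0$ solves~\eqref{eq:lin} on a time interval containing
  $[t_0-2R,t_0]$, then for all $\theta,\theta_0\in\Tb$,
  \[
    v(t,x,\theta)\leq C\,v(t_0,x_0,\theta_0)
    \qquad\text{whenever}\quad \tfrac1R\leq t_0-t\leq R,\quad |x-x_0|\leq R.
  \]
\end{itemize}
For (M) and (E), see~\cite{Lie96}. Property (H) is Moser's
inequality~\cite{Mos64,AS67}, with its usual time delay, applied along a chain of
cylinders. It holds up to $\dr\Theta$ because the Neumann condition is the
conormal one: after flattening the boundary, the even reflection of $v$ solves a
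uniformly parabolic equation in divergence form with bounded coefficients.

\begin{lem}\label{lem:compact}
  Let $v_n\geq0$ solve~\eqref{eq:lin}, with $b=b_n$ and a fixed $B$, on a time
  interval containing $(-s_n,0]$, where $s_n\to+\infty$. Let
  $\zeta_n\in\{0\}\times[0,1]\times\Tb$.
  \begin{enumerate}[label=$(\roman*)$]
  \item If $v_n(\zeta_n)\to0$, then $v_n\to0$ locally uniformly in~$Q$.
  \item If $v_n(\zeta_n)=1$ and $b_n\to0$ locally uniformly in $Q$, then a
    subsequence of $(v_n)$ converges locally uniformly in $Q$ to a nonnegative
    ancient solution.
  \end{enumerate}
\end{lem}

\begin{proof}
  On each compact subset of $Q$, (H) gives $v_n\leq Cv_n(\zeta_n)$ for large $n$,
  with $C$ independent of~$n$. This proves~$(i)$. In case~$(ii)$, by (E), a
  subsequence converges weakly in $W^{1,2}_{p,loc}(Q)$ and locally uniformly, and
  we pass to the limit in the equation and in the boundary condition.
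\end{proof}

\subsection{Eigenfunctions of the shifts}

For $T>0$ and $j\in\Z$, we define the \emph{shift}
\[
  S_{T,j}v(t,x,\theta):=v(t-T,x-j,\theta).
\]
Shifts commute with each other and, by periodicity, they map ancient solutions to
ancient solutions.

\begin{lem}\label{lem:shift}
  Let $v$ be a positive ancient solution and let $S=S_{T,j}$ be a shift. Then
  $q:=\sup_Q(Sv/v)$ is finite, and there is a positive ancient solution $w$ such
  that $Sw=qw$. Moreover, if $S'v=q'v$ for another shift $S'$, then $S'w=q'w$.
\end{lem}

\begin{proof}
  By (H), $0<q<+\infty$. Choose $z_n=(t_n,x_n,\theta_n)\in Q$ such that
  $Sv(z_n)/v(z_n)\to q$, and set
  \[
    v_n(t,x,\theta):=\frac{v(t_n+t,\fl{x_n}+x,\theta)}{v(z_n)},\qquad
    \zeta_n:=(0,x_n-\fl{x_n},\theta_n).
  \]
  Then $v_n(\zeta_n)=1$ and $Sv_n(\zeta_n)\to q$. By
  Lemma~\ref{lem:compact}$(ii)$, a subsequence of $(v_n)$ converges to an ancient
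  solution $w\geq0$. A relation $S'v=q'v$ is inherited by each $v_n$, hence
  by~$w$.

  The functions $qv_n-Sv_n$ are nonnegative, they solve~\eqref{eq:lin} with
  $b=0$, and their values at $\zeta_n$ tend to~$0$. Therefore
  Lemma~\ref{lem:compact}$(i)$ gives $Sw=qw$.

  Finally, $Sv_n(\zeta_n)$ is a value taken by $v_n$ on the compact set
  $\{-T\}\times[-j,1-j]\times\Tb$, and it tends to $q>0$. Thus $w\not\equiv0$.
  Since $Sw=qw$, the function $w$ takes positive values at arbitrarily negative
  times, and (H) yields $w>0$ in~$Q$.
\end{proof}

\subsection{Proof of Proposition~\ref{ppn:ancient}}

Let $q:=\sup_Q(S_{T,j}v/v)$. We show that $q=e^{\lambda j-k^\lambda T}$ for some
$\lambda\in\R$.

\paragraph{Step 1. Construction of a periodic solution.}
We apply Lemma~\ref{lem:shift} to $v$ with the shift $S_{T,j}$, and then to the
resulting solution with the shift $S_{T,j+1}$. We obtain a positive ancient
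solution $w$ and a number $q'>0$ such that
\[
  S_{T,j}w=qw,\qquad S_{T,j+1}w=q'w.
\]
Hence $q\,w(t,x-1,\theta)=q'w(t,x,\theta)$. Let $\lambda:=\ln(q'/q)$ and
$\psi:=e^{\lambda x}w$. The function $\psi$ is positive and $1$-periodic in $x$,
it solves $\dr_t\psi=\mcl^\lambda\psi$, and
\[
  \psi(t-T,x,\theta)=\psi(t-T,x-j,\theta)=\kappa\,\psi(t,x,\theta),
  \qquad\text{where }\kappa:=qe^{-\lambda j}.
\]

\paragraph{Step 2. Identification of $\kappa$.}
Fix $t<0$. Let $M_->0$ and $M_+$ be the minimum and the maximum of the periodic
function $\psi(t-T,\cdot,\cdot)/\varphi^\lambda$. By (M), applied between the
times $t-T$ and~$t$,
\[
  M_-e^{k^\lambda T}\varphi^\lambda\leq\psi(t,\cdot,\cdot)
  \leq M_+e^{k^\lambda T}\varphi^\lambda .
\]
Multiplying by $\kappa/\varphi^\lambda$, we get
\[
  \kappa e^{k^\lambda T}M_-\leq\frac{\psi(t-T,\cdot,\cdot)}{\varphi^\lambda}
  \leq\kappa e^{k^\lambda T}M_+ .
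\]
At a minimum point, the first inequality gives $\kappa e^{k^\lambda T}\leq1$. At
a maximum point, the second one gives $\kappa e^{k^\lambda T}\geq1$. Thus
$q=\kappa e^{\lambda j}=e^{\lambda j-k^\lambda T}$. \qed

\section{The Freidlin-G\"artner formula (Theorem~\ref{thm:fg})}\label{s:fg}

\subsection{A lower bound on the principal eigenvalue}

\begin{lem}\label{lem:k}
  There exists $\beta>0$ such that $k^\lambda\geq k^0+\beta\lambda^2$ for all
  $\lambda\in\R$. In particular, if $k^0>0$, then
  $c_{FG}\geq2\sqrt{\beta k^0}>0$.
\end{lem}

\begin{proof}
  We use the classical ground state transform. Write
  $\mct=\nabla\cdot(A\nabla)+r$, with $\nabla=\nabla_{(x,\theta)}$ and
  $A=\mathrm{diag}(a,\mu,\dots,\mu)$. Let $\varphi:=\varphi^0$, normalised by
  $\int_{[0,1]\times\Theta}\varphi^2=1$, let
  $\Phi:=e^{-\lambda x}\varphi^\lambda$ and let $g:=\ln(\Phi/\varphi)$. We have
  \[
    \nabla\cdot(\varphi^2A\nabla e^g)=\varphi\,\mct\Phi-\Phi\,\mct\varphi
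    =(k^\lambda-k^0)\varphi^2e^g,
  \]
  that is,
  \[
    \nabla\cdot(\varphi^2A\nabla g)+\varphi^2\,\nabla g\cdot A\nabla g
    =(k^\lambda-k^0)\varphi^2 .
  \]
  We integrate over $[0,1]\times\Theta$. The first term disappears, because
  $\nabla g$ is periodic in $x$ and $\nu\cdot\nabla_\theta g=0$ on $\dr\Theta$.
  Since $\int_0^1\dr_xg\de x=-\lambda$ for each $\theta$, the Cauchy-Schwarz
  inequality gives
  \[
    k^\lambda-k^0\geq\eta\,(\min\varphi^2)\int_{[0,1]\times\Theta}(\dr_xg)^2
    \geq\eta\,(\min\varphi^2)\,|\Theta|\,\lambda^2.\qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fg}}

\paragraph{Step 1. Extinction and upper bound.}
Let $\lambda\geq0$. By the assumptions on $u_0$, there exists $M>0$ such that
$u_0\leq Me^{-\lambda x}\varphi^\lambda$. Since $\dr_tu\leq\mct u$, (M) yields
\[
  u(t,x,\theta)\leq Me^{k^\lambda t-\lambda x}\varphi^\lambda(x,\theta)
  \qquad\text{for all }t\geq0.
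\]
The choice $\lambda=0$ proves~$(i)$. From now on $k^0>0$, so that $c_{FG}>0$ by
Lemma~\ref{lem:k}. For $c>c_{FG}$, choosing $\lambda>0$ with
$k^\lambda<\lambda c$ proves~\eqref{eq:upper}.

\paragraph{Step 2. Slow spreading produces an ancient solution.}
Let $c\in(0,c_{FG})$. For $n\geq1$, let $\eps_n>0$ be the minimum of $u$ on the
compact set
\[
  D_n:=\{(t,x,\theta)\ :\ 1\leq t\leq n,\ 0\leq x\leq ct,\ \theta\in\Tb\},
\]
reached at $(t_n,x_n,\theta_n)$. Assume by contradiction that~\eqref{eq:lower}
fails. Then $\eps_n\to0$, and therefore $t_n\to+\infty$. Up to extraction,
$x_n/t_n\to\gamma\in[0,c]$ and $x_n-\fl{x_n}\to\xi\in[0,1]$. Set
\[
  u_n(t,x,\theta):=u(t_n+t,\fl{x_n}+x,\theta),\qquad
  \zeta_n:=(0,x_n-\fl{x_n},\theta_n).
\]
The function $u_n$ solves~\eqref{eq:lin} for $t>-t_n$, with
$b_n=\int_\Theta u_n\de\theta$ and $B=\|\rho\|_\infty$. As
$u_n(\zeta_n)=\eps_n\to0$, Lemma~\ref{lem:compact}$(i)$ shows that $u_n$, and
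thus $b_n$, tends to $0$ locally uniformly in~$Q$. By
Lemma~\ref{lem:compact}$(ii)$, a subsequence of $(u_n/\eps_n)$ converges to an
ancient solution $v\geq0$.

Fix $t<0$ and $\theta\in\Tb$. For large $n$, the point
$\big(t_n+t,\frac{x_n}{t_n}(t_n+t),\theta\big)$ belongs to $D_n$, so
$u\geq\eps_n$ at this point. In the limit, we obtain
\begin{equation}\label{eq:ray}
  v(t,\xi+\gamma t,\theta)\geq1\qquad\text{for all }t<0,\ \theta\in\Tb.
\end{equation}
In particular, $v$ is positive in $Q$, by (H).

\paragraph{Step 3. Conclusion.}
Choose $T>0$ such that $j:=\gamma T$ is an integer: $T=1/\gamma$ if $\gamma>0$,
and $T=1$ if $\gamma=0$. By Proposition~\ref{ppn:ancient}, there exists
$\lambda\in\R$ such that
\[
  S_{T,j}v\leq qv,\qquad q:=e^{(\lambda\gamma-k^\lambda)T}.
\]
If $\lambda>0$, then $\lambda\gamma<\lambda c_{FG}\leq k^\lambda$. If
$\lambda\leq0$, then $\lambda\gamma\leq0<k^\lambda$ by Lemma~\ref{lem:k}. In both
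cases $q<1$. Hence $f(t):=v(t,\xi+\gamma t,\theta)$ satisfies
$f(-1-NT)\leq q^Nf(-1)\to0$ as the integer $N$ goes to $+\infty$. This
contradicts~\eqref{eq:ray}, and~\eqref{eq:lower} is proved. \qed

\begin{req}
  We only used that $\rho$ is nonnegative and bounded, and that it tends to $0$
  locally uniformly when $u$ does. The same proof thus applies to the local
  equation $\dr_tu=\mct u-u^2$, for which~\cite{Bou24} relies on~\cite{Wei02}.
\end{req}

\section{Other properties}\label{s:other}

\subsection{The global bound on the solution}\label{ss:bound}

We check here that a nonnegative solution of~\eqref{eq:main} which is bounded on
bounded time intervals is globally bounded. As in~\cite{HR14}, we first control a
local average.

Fix $x_0\in\R$ and let $\omega(x):=1/\cosh(x-x_0)$. We have $\int_\R\omega=\pi$
and $|\omega'|,|\omega''|\leq\omega$, so $\mct\omega\leq K\omega$ with
$K:=\|a\|_\infty+\|\dr_xa\|_\infty+\|r\|_\infty$. Let
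$J(t):=\int_\R\omega\rho(t,\cdot)$. Since $\omega$ and its derivatives decay
exponentially, we may use it as a test function in~\eqref{eq:main}. With the
Cauchy-Schwarz inequality, this gives
\[
  J'\leq KJ-\int_\R\omega\rho^2\leq KJ-\frac{J^2}{\pi}.
\]
Hence $J\leq J_*:=\pi\max(K,|\Theta|\,\|u_0\|_\infty)$ at all times.

Now fix $s\geq0$, and let $\bar u$ be the solution of $\dr_t\bar u=\mct\bar u$,
bounded on bounded time intervals, which equals $u$ at time~$s$. By (M),
$u\leq\bar u$, and the same test function gives
$\int_{\R\times\Theta}\omega\,\bar u(s+3,\cdot,\cdot)\leq e^{3K}J_*$. By (H) with
$B=0$ and $R=1$,
\[
  u(s+2,x_0,\theta)\leq\bar u(s+2,x_0,\theta)\leq C\,\bar u(s+3,x,\sigma)
  \qquad\text{for }|x-x_0|\leq1,\ \theta,\sigma\in\Tb.
\]
We multiply by $\omega(x)$ and integrate in $(x,\sigma)$. As
$\int_{x_0-1}^{x_0+1}\omega\geq1$, we get
$u(s+2,x_0,\theta)\leq Ce^{3K}J_*/|\Theta|$, a bound independent of $s$, $x_0$
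and~$\theta$.

\subsection{The borderline case}

The case $k^0=0$ is left open in~\cite[Remark~2.4]{Bou24}. It plays no role in
Theorem~\ref{thm:fg}, but a standard translation argument settles it. The
analogous statement for systems is in~\cite{Gir23}.

\begin{ppn}
  If $k^0=0$, then $\|u(t,\cdot,\cdot)\|_\infty\to0$ as $t\to+\infty$.
\end{ppn}

\begin{proof}
  By (M), $\sup\big(u(t,\cdot,\cdot)/\varphi^0\big)$ is nonincreasing in~$t$. Let
  $\ell\geq0$ be its limit, and choose $(x_n,\theta_n)$ such that
  $u(n,x_n,\theta_n)/\varphi^0(x_n,\theta_n)\to\ell$. By (E), a subsequence of
  $u(n+t,\fl{x_n}+x,\theta)$ converges locally uniformly to a solution $U\geq0$
  of the nonlocal equation, defined for all $t\in\R$. The function
  $W:=\ell\varphi^0-U$ is nonnegative, vanishes at some point at time $0$, and
  satisfies
  \[
    \dr_tW-\mct W=U\int_\Theta U\de\theta\geq0.
  \]
  By the strong maximum principle and the Hopf lemma, $W=0$ for $t\leq0$. For
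  these times, $U=\ell\varphi^0$ and $U\int_\Theta U\de\theta=0$. Hence $\ell=0$.
\end{proof}

\end{document}
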